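# A short proof of the fragment-wise differentiation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bate, Eriksson-Bique and Soultanis proved that, on a fragment-wise chart of a metric measure space, every Lipschitz function has a unique differential whose norm is its minimal ∗-upper gradient. We give a short, self-contained proof. To a Lipschitz map $\psi$ we attach compact *velocity sets* $K_\psi(x)$, built by countable exhaustion. The graph of $\mathrm d_xf$ is the span of $K_{(\varphi,f)}(x)$, and the norm is the supremum norm on $K_\varphi(x)$. We also give short proofs of the existence of charts in finite Hausdorff dimension and of the density of directions.

## 1. Introduction

### Definitions

We use the definitions of [BES]. The metric space $(X,d)$ is complete and separable, and $\mu$ is a Borel measure that is finite on bounded sets. Subsets of $X$ are Borel unless stated otherwise. We write $|D|$ for the Lebesgue measure of $D\subset\mathbb R$ and $\operatorname{LIP}(f)$ for the Lipschitz constant of $f$.

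A *fragment* is a bi-Lipschitz map $\gamma:D_\gamma\to X$, where $D_\gamma\subset\mathbb R$ is nonempty and compact. Fragments are metrized by the Hausdorff distance between their graphs. Put $\operatorname{gap}(\gamma)=\sum d(\gamma(a),\gamma(b))$, summed over the bounded components $(a,b)$ of $\mathbb R\setminus D_\gamma$. A Borel function $\rho:X\to[0,\infty]$ is a *∗-upper gradient* of a Lipschitz function $f$ if
$$\operatorname{osc}(f\circ\gamma)\le\int_{\operatorname{im}\gamma}\rho\,d\mathcal H^1+\operatorname{LIP}(f)\operatorname{gap}(\gamma)\quad\text{for every fragment }\gamma. \tag{1}$$
A ∗-upper gradient that is a.e. at most every other one is called *minimal* and is denoted by $|Df|_*$. Its existence is proved below.

An *Alberti representation* of a measure $\nu$ consists of a finite measure $P$ on fragments and finite measures $\nu_\gamma\ll\mathcal H^1|_{\operatorname{im}\gamma}$ such that, for every $E$, the map $\gamma\mapsto\nu_\gamma(E)$ is Borel and $\nu(E)=\int\nu_\gamma(E)\,dP$.

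A *cone* is a set $C(e,\theta)=\{v\in\mathbb R^m:e\cdot v>|v|\cos\theta\}$ with $|e|=1$. In a *cone field* $C(x)$, both $e$ and $\theta$ are Borel functions of $x$. Cones $C_1,\dots,C_k$ are *independent* if every choice of vectors $v_i\in C_i$ is linearly independent. Given a Lipschitz map $\psi:X\to\mathbb R^m$, representations $P_1,\dots,P_k$ are *$\psi$-independent* if there are pointwise independent cone fields such that $(\psi\circ\gamma)'(t)\in C_i(\gamma(t))$ for $P_i$-a.e. $\gamma$ and a.e. $t\in D_\gamma$.

An $n$-dimensional *(fragment-wise) chart* is a pair $(U,\varphi)$, with $\mu(U)>0$ and $\varphi:X\to\mathbb R^n$ Lipschitz, that has two properties.

- *Independence:* $\mu|_U$ has $n$ $\varphi$-independent Alberti representations.
- *Maximality:* for no $V\subset U$ of positive measure and no Lipschitz $\psi$ does $\mu|_V$ have more than $n$ $\psi$-independent Alberti representations.

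We allow $n=0$, with $\mathbb R^0=\{0\}$. A Borel map $\xi:U\to(\mathbb R^n)^*$ is a *differential* of $f$ if there is a $\mu$-null set $N$ such that every fragment with $|\gamma^{-1}(N)|=0$ satisfies
$$(f\circ\gamma)'(t)=\xi_{\gamma(t)}\big((\varphi\circ\gamma)'(t)\big)\quad\text{for a.e. }t\in\gamma^{-1}(U).$$

### The theorems

The main theorem is the following.

**Theorem A** ([BES, Theorem 1.2]). *Let $(U,\varphi)$ be an $n$-dimensional chart. Every Lipschitz $f:X\to\mathbb R$ has a differential $\mathrm df$, unique up to null sets. For a.e. $x\in U$ there is a norm $|\cdot|_x$ on $(\mathbb R^n)^*$, with $x\mapsto|\xi|_x$ Borel for each $\xi$, such that for every Lipschitz $f$,*
$$|Df|_*(x)=|\mathrm d_xf|_x\quad\text{for a.e. }x\in U.$$

We also reprove its two companions.

**Theorem B** ([BES, Theorem 5.5]). *If countably many sets of finite Hausdorff dimension cover almost all of $X$, then so do countably many charts. An $n$-dimensional chart $(U,\varphi)$ satisfies $n\le\dim_HE$ whenever $\mu(U\cap E)>0$.*

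**Theorem C** ([BES, Theorems 1.4 and 6.4]). *Let $(U,\varphi)$ be a chart of dimension $n\ge1$ and let $N$ be a null set. For a.e. $x\in U$, the directions of the nonzero vectors $(\varphi\circ\gamma)'(t)$, where $\gamma$ is a fragment avoiding $N$ and $\gamma(t)=x$, are dense in $S^{n-1}$.*

### Previous proofs

The only proof of Theorem A that I know is the original one. The recent extension to Banach targets in [CES] quotes it for the scalar case. That proof has four stages.

1. Fragments are extended into the Lipschitz-free space, to obtain lower semicontinuity of a line integral with gap terms [BES, §2.2 and Proposition 3.1].
2. This and a minimax theorem give a partial duality between $\infty$-modulus and plans [BES, Lemma 4.2 and Proposition 4.3].
3. Plans are disintegrated to represent $|Df|_*$, first for one function and then for a finite-dimensional space of functions [BES, Theorem 4.1 and Propositions 4.5–4.6]. Several of these proofs are imported from [ES].
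4. A selection of cone fields and a decomposition theorem of Bate [B] convert plans into independent Alberti representations [BES, Lemma 5.1 and Proposition 5.2].

Bate, Kangasniemi and Orponen [BKO] have another construction of independent representations, by repeated refinement of cones and a limit over wider and wider cones.

The dimension bound in Theorem B is quoted in [BES] from [BKO], where it is derived from Guth's multilinear Kakeya inequality. It also follows from the absolute continuity theorem of [DR, DMR] (see also [EM]), or from Arroyo-Rabasa's argument with tangent measures [AR]. Theorem C is deduced in [BES] from a sharp approximation theorem and a concatenation lemma adapted from [B]. Schioppa [S] had earlier obtained Alberti representations in arbitrary cones by means of derivations.

### What is new

The contribution is the proof of Theorem A in §§2–4. It rests on the observation that the pointwise norm, and its relation to $|Df|_*$, require no measure on fragments. Stages 1 and 3 therefore disappear. Stages 2 and 4 are replaced by one Hahn–Banach separation and a countable pigeonhole argument. No modulus, disintegration, cone refinement or result from the theory of Alberti representations is used.

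In §5, a direct monotonicity computation replaces the Kakeya inequality. Section 6 is a compact version of Schioppa's strategy. Neither section is needed for Theorem A. We do not treat the results of [BES] on sharp approximation, derivations and differentiability spaces.

Several ideas are borrowed.

- Velocity sets are a nonlinear analogue of the minimal bundles of [AM] and [CES]. We keep the set of unit-speed velocities instead of its span, and this is what yields the norm.
- Lemma 3 is a form of Rainwater's lemma [R, Lemma 9.4.3], used in this subject since [AM, B]. We prove it in full.
- Adjoining $f$ to a maximal $\varphi$ is Cheeger's device [C], also used in [BES].
- The test functions in §5 come from the classical monotonicity formula for varifolds.
- Infima over chains, as in §6, appear in [E, BES].

Apart from the elementary facts recalled next, we use only textbook measure theory and functional analysis.

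## 2. Velocity sets

If $\gamma$ is a fragment and $\psi:X\to\mathbb R^m$ is Lipschitz, then $(\psi\circ\gamma)'(t)$ and the metric speed $|\gamma'|(t)>0$ exist for a.e. $t\in D_\gamma$. Moreover,
$$\int_{\operatorname{im}\gamma}\rho\,d\mathcal H^1=\int_{D_\gamma}\rho(\gamma(t))\,|\gamma'|(t)\,dt$$
for Borel $\rho\ge0$; see [K]. In particular, $m_\gamma:=\gamma_\#(dt|_{D_\gamma})$ has the same null sets as $\mathcal H^1|_{\operatorname{im}\gamma}$. Restricting $\gamma$ to a compact subset leaves these derivatives unchanged a.e.

We abbreviate
$$x=\gamma(t),\qquad \dot\psi=\frac{(\psi\circ\gamma)'(t)}{|\gamma'|(t)}.$$
A statement about $x$ and $\dot\psi$ holds **along $E$** if, for *every* fragment $\gamma$, it holds for a.e. $t\in\gamma^{-1}(E)$. By inner regularity, it suffices to test fragments contained in $E$. Thus $\xi$ is a differential of $f$ exactly when $\dot f=\xi_x(\dot\varphi)$ along a subset of $U$ of full measure.

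**Lemma 1.** *A Borel function $\rho\ge0$ is a ∗-upper gradient of $f$ if and only if $|\dot f|\le\rho(x)$ along $X$.*

*Proof.* If $|\dot f|\le\rho(x)$ along $X$, extend $f\circ\gamma$ affinely across the gaps and integrate its derivative to obtain (1).

For the converse, by restricting $\gamma$ we may assume that $\rho\circ\gamma$ is bounded. Apply (1) to $\gamma|_{D_\gamma\cap[t,s]}$, divide by $s-t$, and let $s\downarrow t$ in $D_\gamma$. At a density point $t$ of $D_\gamma$ the gap term is $o(s-t)$. Lebesgue's differentiation theorem gives the claim. ∎

A *rational ball* is a ball with rational centre and positive rational radius. A maximum of nonnegative numbers over the empty set is $0$.

**Lemma 2.** *For every Lipschitz $\psi:X\to\mathbb R^m$ there are compact, possibly empty, sets $K_\psi(x)\subset\mathbb R^m$ such that*

(a) *$\dot\psi\in K_\psi(x)$ along $X$.*

*Moreover, if $F:X\times\mathbb R^m\to\mathbb R$ is Borel in the first variable and continuous in the second, then:*

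(b) *the set $A_F=\{x:F(x,\cdot)\le0\text{ on }K_\psi(x)\}$ is Borel;*

(c) *if $F(x,\dot\psi)\le0$ along $E$, then $\mu(E\setminus A_F)=0$.*

*Proof.* Fix an open rational ball $B\subset\mathbb R^m$. The class of sets along which $\dot\psi\notin B$ is closed under countable unions. It therefore has a member $Z_B$ that contains almost all of every other member: take the union of a maximizing sequence for a finite measure equivalent to $\mu$. Define
$$K_\psi(x)=\{|v|\le\operatorname{LIP}(\psi)\}\setminus\bigcup\{B:x\in Z_B\}.$$
There are only countably many balls, so (a) holds.

(b) Let $Q$ be a closed rational ball. By compactness, $K_\psi(x)$ misses $Q$ exactly when finitely many balls $B$ with $x\in Z_B$ cover $Q\cap\{|v|\le\operatorname{LIP}(\psi)\}$. This is a Borel condition on $x$. Now $x\notin A_F$ exactly when some such $Q$ meets $K_\psi(x)$ and satisfies $\min_QF(x,\cdot)>0$.

(c) We have $\dot\psi\notin B$ along $E_B=\{x\in E:\min_{\bar B}F(x,\cdot)>0\}$, so $E_B\setminus Z_B$ is null. Let $x\in E$ lie outside all these null sets, and suppose $F(x,v)>0$. Then $x\in E_B$ for some $B\ni v$. Hence $x\in Z_B$ and $v\notin K_\psi(x)$. ∎

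We draw three consequences.

**The minimal ∗-upper gradient exists.** The function $\max\{|s|:s\in K_f(x)\}$ is Borel by (b), and it is a ∗-upper gradient by (a) and Lemma 1. It is a.e. at most any other ∗-upper gradient $\rho$, by (c) with $F(x,s)=|s|-\min\{\rho(x),\operatorname{LIP}(f)\}$.

**The seminorm.** For Lipschitz $\varphi:X\to\mathbb R^n$ and $\xi\in(\mathbb R^n)^*$, put
$$|\xi|_x=\max_{v\in K_\varphi(x)}|\xi(v)|.$$
This is a seminorm in $\xi$, and it is Borel in $x$ by (b). For Borel maps $\xi:E\to(\mathbb R^n)^*$ and $\rho:E\to[0,\infty)$, part (c) gives
$$|\xi_x(\dot\varphi)|\le\rho(x)\text{ along }E\quad\Longrightarrow\quad|\xi_x|_x\le\rho(x)\text{ for a.e. }x\in E. \tag{2}$$

**Linear images.** If $\pi:\mathbb R^m\to\mathbb R^k$ is linear, then
$$\pi K_\psi(x)=K_{\pi\circ\psi}(x)\quad\text{for a.e. }x. \tag{3}$$
Indeed, fix an open rational ball $B\subset\mathbb R^k$, and consider the set where $\pi K_\psi(x)$ misses $B$ and the set where $K_{\pi\circ\psi}(x)$ misses $B$. By (a), $\operatorname{dist}(\pi\dot\psi,\mathbb R^k\setminus B)=0$ along both. By (c), each contains almost all of the other. Finally, compact sets that miss the same open rational balls are equal.

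## 3. Velocity sets count Alberti representations

Let $S\subset X$ be compact, and let $\Gamma$ be a nonempty compact family of fragments in $S$. If $g\ge0$ is continuous and $\gamma_j\to\gamma$ in $\Gamma$, convergence of the graphs gives
$$\limsup_j\,1_{D_{\gamma_j}}(t)\,g(\gamma_j(t))\le1_{D_\gamma}(t)\,g(\gamma(t))\quad\text{for every }t.$$
The domains are uniformly bounded, so $\gamma\mapsto\int g\,dm_\gamma$ is bounded and, by Fatou's lemma, upper semicontinuous. By the monotone class theorem, $\gamma\mapsto m_\gamma(E)$ is Borel for every $E$. Each probability measure $P$ on $\Gamma$ thus defines a finite measure $m_P=\int m_\gamma\,dP$.

**Lemma 3.** *At least one of the following holds.*

(i) *There are a probability measure $P$ on $\Gamma$ and a compact $S'\subset S$ of positive measure with $\mu|_{S'}\ll m_P$.*

(ii) *All the measures $m_\gamma$, $\gamma\in\Gamma$, are concentrated on a single $\mu$-null set.*

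*Proof.* Let $G_\varepsilon$ be the convex set of continuous $g:S\to[0,1]$ with $\int_S(1-g)\,d\mu<\varepsilon$.

Suppose that for each $j$ some $g_j\in G_{2^{-j}}$ satisfies $\sup_\gamma\int g_j\,dm_\gamma<2^{-j}$. Then $g_j\to1$ $\mu$-a.e. on $S$, while $g_j\to0$ $m_\gamma$-a.e. for every $\gamma$. So (ii) holds with the set $\{g_j\to0\}$.

Otherwise, for some $\varepsilon>0$, the nonempty convex set
$$W=\Big\{h\in C^0(\Gamma):\text{ there is }g\in G_\varepsilon\text{ with }h(\gamma)\ge\textstyle\int g\,dm_\gamma\text{ for all }\gamma\Big\}$$
is disjoint from the open convex set $\{h:\max h<\varepsilon\}$. Separate them by the Hahn–Banach theorem. The second set contains every $h\le0$, so the separating functional is positive. After normalization it is a probability measure $P$ with $\int h\,dP\ge\varepsilon$ for all $h\in W$.

A bounded upper semicontinuous function is a decreasing limit of continuous functions. Hence $\int g\,dm_P\ge\varepsilon$ for all $g\in G_\varepsilon$. By regularity and Urysohn's lemma, $m_P$ and $\mu|_S$ cannot be mutually singular. The Lebesgue decomposition now gives (i). ∎

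We also need an elementary observation.

> $(\dagger)$ Let $u:D\to\mathbb R^m$ be Lipschitz, where $D\subset\mathbb R$ is compact, and let $O\subset\mathbb R^m$ be open. Then $\{u'\in O\}$ is covered by countably many compact sets $D'\subset D$, for each of which all difference quotients of $u|_{D'}$ lie in one closed rational ball $Q\subset O$.

To see this, for each $Q$ and $l\in\mathbb N$ take the closed set of $t\in D$ such that $u(s)-u(t)\in(s-t)Q$ for all $s\in D$ with $|s-t|<1/l$. Cover it by finitely many compact subsets of diameter less than $1/l$.

Given $\psi$, call $\gamma$ a *$Q$-fragment* if all difference quotients of $\psi\circ\gamma$ lie in $Q$. Put
$$r_\psi(x)=\dim\operatorname{span}K_\psi(x).$$
Consider the countable family of cones with $e$ in a fixed countable dense set and $\theta\in(0,\pi/2)$ rational. Sufficiently narrow cones around independent vectors are independent. So $r_\psi(x)\ge k$ exactly when $K_\psi(x)$ meets each of $k$ independent cones from this family. In particular, $r_\psi$ is Borel by Lemma 2(b).

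**Proposition 4.** *Let $\psi:X\to\mathbb R^m$ be Lipschitz and let $k\ge1$.*

(a) *If $\mu|_V$ has $k$ $\psi$-independent Alberti representations, then $r_\psi\ge k$ a.e. on $V$.*

(b) *Suppose $r_\psi\ge k$ on a set $E$ of positive measure. Then there are a compact $V\subset E$ of positive measure, closed balls $Q_1,\dots,Q_k$ lying in independent cones, and probability measures $P_i$ on compact families of $Q_i$-fragments, such that $\mu|_V\ll m_{P_i}$ for each $i$. In particular, $\mu|_V$ has $k$ $\psi$-independent Alberti representations.*

*Proof.* (a) Let $P_i$ and $C_i(x)$ be the representations and their cone fields. The set $E_i=\{x\in V:K_\psi(x)\cap C_i(x)=\emptyset\}$ is Borel by Lemma 2(b). For $P_i$-a.e. $\gamma$ and a.e. $t$ we have $\dot\psi\in K_\psi(x)\cap C_i(x)$, so $m_\gamma(E_i)=0$. Hence $\mu(E_i)=0$. At every point of $V\setminus\bigcup_iE_i$, the set $K_\psi(x)$ contains $k$ independent vectors.

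(b) By countability, we may shrink $E$ so that fixed independent cones $C_1,\dots,C_k$ all meet $K_\psi(x)$ for every $x\in E$.

Fix $i$ and a compact $S\subset E$ of positive measure. For a closed rational ball $Q\subset C_i$ and $l\in\mathbb N$, consider the nonempty compact subsets of $[-l,l]\times S$ in which any two points $(s,y),(t,z)$ satisfy
$$d(y,z)\le l|s-t|,\qquad\psi(y)-\psi(z)\in(s-t)Q.$$
Since $0\notin Q$, these sets are graphs of bi-Lipschitz maps, hence of $Q$-fragments. The conditions are closed, so they form a compact family $\Gamma_{Q,l}$.

Suppose Lemma 3(ii) held for all these families, and let $N$ be the union of the countably many null sets. Applying $(\dagger)$ to $\psi\circ\gamma$, for each fragment $\gamma$ in $S$, shows that $\dot\psi\notin C_i$ along $S\setminus N$. By Lemma 2(c), $K_\psi(x)$ then misses $C_i$ for a.e. $x\in S$, a contradiction.

So Lemma 3(i) holds for some family. This gives $Q_i$, $P_i$ and a compact $S'\subset S$ of positive measure with $\mu|_{S'}\ll m_{P_i}$. Do this for $i=1,\dots,k$ in turn, replacing $S$ by $S'$ each time, and let $V$ be the last set. If $\mu|_V=w_i\,m_{P_i}$, then the pairs $(P_i,\,w_i\,m_\gamma)$ are the required representations. ∎

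## 4. Proof of Theorem A

**The norm and uniqueness.** By independence and Proposition 4(a), $K_\varphi(x)$ spans $\mathbb R^n$ for a.e. $x\in U$. (For $n=0$ this is automatic.) At these points $|\cdot|_x$ is a norm. Applying (2) with $\rho=0$ to the difference of two differentials proves uniqueness.

**Existence.** Let $\psi=(\varphi,f)$, and let $\pi:\mathbb R^n\times\mathbb R\to\mathbb R^n$ be the projection. By maximality and Proposition 4(b), $r_\psi\le n$ a.e. on $U$. By (3), $\pi K_\psi(x)$ spans $\mathbb R^n$ a.e. on $U$. So, for all $x$ in a set $U'\subset U$ of full measure, $\pi$ maps $\operatorname{span}K_\psi(x)$ bijectively onto $\mathbb R^n$. In other words,
$$\operatorname{span}K_{(\varphi,f)}(x)\ \text{ is the graph of a linear functional }\ \mathrm d_xf.$$
Set $\mathrm df=0$ on $U\setminus U'$. By Lemma 2(a), $\dot f=\mathrm d_xf(\dot\varphi)$ along $U'$.

To check measurability, let $h(x,\xi)=\max\{|s-\xi(v)|:(v,s)\in K_\psi(x)\}$. This function is Borel in $x$ and continuous in $\xi$. For $x\in U'$ it vanishes exactly at $\xi=\mathrm d_xf$. Hence, for every closed ball $Q$, the set $\{x\in U':\mathrm d_xf\in Q\}=\{x\in U':\min_Qh(x,\cdot)=0\}$ is Borel.

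**The identity.** Along $U'$ we have $|\dot f|=|\mathrm d_xf(\dot\varphi)|\le|\mathrm d_xf|_x$, by Lemma 2(a). By Lemma 1, the function equal to $|\mathrm d_xf|_x$ on $U'$ and to $\operatorname{LIP}(f)$ elsewhere is a ∗-upper gradient. Thus $|Df|_*(x)\le|\mathrm d_xf|_x$ a.e. on $U$.

Conversely, Lemma 1 gives $|\mathrm d_xf(\dot\varphi)|\le|Df|_*(x)$ along $U'$. By (2), $|\mathrm d_xf|_x\le|Df|_*(x)$ a.e. on $U$. ∎

## 5. Existence of charts

We use two textbook facts about a nonzero finite measure $\nu$ on $\mathbb R^n$; see [AFP, Chapter 2].

- *Besicovitch differentiation.* Let $T$ be a finite vector measure, and let $a$ be the density of its absolutely continuous part with respect to $\nu$. For $\nu$-a.e. $z$, we have $|T-a(z)\nu|(B(z,r))=o(\nu(B(z,r)))$ as $r\to0$.
- *Mass distribution.* If $\nu(B(z,r))=r^{n+o(1)}$ as $r\to0$ for $\nu$-a.e. $z$, then every Borel set of positive $\nu$-measure has Hausdorff dimension $n$.

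**Proposition 5.** *If $r_\psi\ge n\ge1$ on a set $E$ of positive measure, then $\dim_HE\ge n$.*

*Proof.* By (3), after shrinking $E$ and composing $\psi$ with a coordinate projection, we may assume that $\psi$ maps into $\mathbb R^n$. Take $V,Q_i,P_i$ from Proposition 4(b), and put $\nu=\psi_\#(\mu|_V)$.

Let $c_\gamma$ be the affine interpolation of $\psi\circ\gamma$ on the interval $I_\gamma=\operatorname{conv}D_\gamma$. Extended by constants to $\mathbb R$, it depends continuously on $\gamma$ in each family $\Gamma_{Q,l}$. So we can define finite measures
$$\nu_i=\int(c_\gamma)_\#(dt|_{I_\gamma})\,dP_i,\qquad T_i=\int(c_\gamma)_\#(c_\gamma'\,dt|_{I_\gamma})\,dP_i,$$
$$\sigma_i=\int\big(\delta_{c_\gamma(\max I_\gamma)}-\delta_{c_\gamma(\min I_\gamma)}\big)\,dP_i.$$
Then $\nu\ll\nu_i$. Since $c_\gamma'\in Q_i$ a.e. on $I_\gamma$ and $Q_i$ is convex, $T_i(A)\in\nu_i(A)Q_i$ for every Borel set $A$. The fundamental theorem of calculus gives
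$$\int\nabla h\cdot dT_i=\int h\,d\sigma_i\qquad\text{for }h\in C^1_c(\mathbb R^n). \tag{4}$$

Differentiate $T_i$, $\nu_i$ and $\sigma_i$ with respect to $\nu$. At $\nu$-a.e. point $z$, writing $B_r=B(z,r)$, we have $\nu(B_r)>0$ and there are vectors $a_i$ with
$$|T_i-a_i\nu|(B_r)=o(\nu(B_r)),\qquad|\sigma_i|(B_r)=O(\nu(B_r)). \tag{5}$$
The density of $\nu_i$ is positive $\nu$-a.e., because $\nu\ll\nu_i$. So we may also assume that each $a_i$ is a positive multiple of a point of $Q_i$. Then $a_1,\dots,a_n$ is a basis. Let $\lambda_1,\dots,\lambda_n$ be the dual basis.

Translate so that $z=0$. Write $\hat y=y/|y|$, with $\hat 0$ any unit vector, and define signed measures
$$\alpha=\sum_i\big(\lambda_i\cdot T_i-(\lambda_i\cdot y)\,\sigma_i\big),\qquad\beta=\sum_i(\lambda_i\cdot\hat y)\,(\hat y\cdot T_i).$$
We have $\sum_i\lambda_i\cdot a_i=n$ and $\sum_i(\lambda_i\cdot\hat y)(\hat y\cdot a_i)=1$. Therefore (5) gives
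$$\alpha(B_r)=(n+o(1))\,\nu(B_r),\qquad M(r):=\beta(B_r)=(1+o(1))\,\nu(B_r).$$

For $\chi\in C_c(0,\infty)$, apply (4) to $h_i(y)=(\lambda_i\cdot y)\int_{|y|}^\infty\chi(r)\,\frac{dr}r$ and sum over $i$. By Fubini's theorem,
$$\int\chi(|y|)\,d\beta(y)=\int_0^\infty\chi(r)\,\alpha(B_r)\,\frac{dr}r.$$
Thus $M$ is locally absolutely continuous on $(0,\infty)$, and for a.e. $r$,
$$rM'(r)=\alpha(B_r)=(n+o(1))\,M(r).$$
Integrating $(\log M)'$ gives $M(r)=r^{n+o(1)}$, and hence $\nu(B_r)=r^{n+o(1)}$. It follows that $n=\dim_H\psi(V)\le\dim_HE$. ∎

**Proof of Theorem B.** The dimension bound follows from Propositions 4(a) and 5.

Every set of positive measure contains a set $E$ of positive measure and finite dimension. By Proposition 5, there is a largest $n$ such that some Lipschitz $\psi$ has $r_\psi\ge n$ on a subset of $E$ of positive measure. If $n=0$, take $(U,\varphi)=(E,0)$. Otherwise, compose $\psi$ with a coordinate projection as above to obtain $\varphi:X\to\mathbb R^n$. Proposition 4(b) then gives $U\subset E$ of positive measure with $n$ $\varphi$-independent representations. In both cases, maximality follows from Proposition 4(a) and the choice of $n$.

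So every set of positive measure contains a chart. A maximal disjoint family of charts is countable, by $\sigma$-finiteness, and covers almost all of $X$. ∎

## 6. Density of directions

**Proposition 6.** *Let $(U,\varphi)$ be a chart of dimension $n\ge1$, and let $C=C(e,\theta)$ with $0<\theta<\pi/2$. There is no compact $S\subset U$ of positive measure along which $\dot\varphi\notin C$.*

*Proof.* Suppose $S$ is such a set. Rotate so that $e=e_1$. Then
$$\dot\varphi_1\le\cot\theta\sum_{i\ge2}|\dot\varphi_i|\quad\text{along }S. \tag{6}$$
Shrink $S$ so that, for some constant $c>0$, we have $|\xi|\le c|\xi|_x$ for all $x\in S$ and all $\xi$. Introduce the bi-Lipschitz equivalent metric
$$d'(x,y)=\frac{d(x,y)}{2c}+\cot\theta\sum_{i\ge2}|\varphi_i(x)-\varphi_i(y)|.$$

By uniqueness, $g\mapsto\mathrm dg$ is linear. It is also local: $\dot g=\dot h$ along $\{g=h\}$, so $\mathrm dg=\mathrm dh$ a.e. on $U\cap\{g=h\}$ by (2). By Lipschitz extension, $\mathrm dg$ is therefore well defined a.e. on $S$ for every Lipschitz $g:S\to\mathbb R$, and $|\mathrm dg|\le c\operatorname{LIP}(g)$.

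Call such a function $g$ *slow* if $\mathrm dg(e_1)\le\frac12$ a.e. on $S$. We show that $f=\varphi_1$ is slow. This is a contradiction, since $\mathrm df(e_1)=1$.

*Step 1. A uniform limit $g$ of equi-Lipschitz slow functions $g_k$ is slow.*

The $\mathrm dg_k$ are bounded in $L^2(\mu|_S)$. By weak compactness and Mazur's lemma, after passing to convex combinations of tails and a subsequence, we may assume that $\mathrm dg_k\to\xi$ a.e. On each fragment in $S$, the derivatives $(g_k\circ\gamma)'$ converge weak∗ to $(g\circ\gamma)'$, because the affine interpolations are equi-Lipschitz and converge uniformly. By dominated convergence, $\dot g=\xi_x(\dot\varphi)$ along a subset of $S$ of full measure. By (2), $\mathrm dg=\xi$ a.e., so $g$ is slow.

*Step 2. A Lipschitz function $g$ that is locally $1$-Lipschitz for $d'$ is slow.*

Each function $d'(y,\cdot)$ is slow, by linearity, locality and the identities $\mathrm d\varphi_i(e_1)=0$ for $i\ge2$. Finite minima of slow functions are slow by locality. Cover $S$ by finitely many nonempty subsets $A$ on which $g$ is $1$-Lipschitz for $d'$. If $(y_k)$ is dense in $A$, then $g$ agrees on $A$ with $\inf_k\{g(y_k)+d'(y_k,\cdot)\}$, which is slow by Step 1. By locality, $g$ is slow.

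*Step 3. Approximation of $f$.*

Let $L\ge1$ be a Lipschitz constant of $f$ for $d'$. Call a step from $x$ to $y$ *short* if $d'(x,y)\le1/j$. Give it the cost $\kappa_j(x,y)=d'(x,y)$ if it is short, and $\kappa_j(x,y)=Ld'(x,y)$ otherwise. For $x\in S$ put
$$f_j(x)=\inf\Big\{f(x_0)+\sum_{i=1}^p\kappa_j(x_{i-1},x_i):\ p\ge0,\ x_i\in S,\ x_p=x\Big\}.$$
Then $\min_Sf\le f_j\le f_{j+1}\le f$ and $|f_j(x)-f_j(y)|\le\kappa_j(x,y)$. So the $f_j$ are equi-Lipschitz, and they are slow by Step 2. By Step 1 and compactness of $S$, it remains to show that $\lim_jf_j(x)\ge f(x)$ for each $x\in S$.

Choose a chain within $1/j$ of the infimum defining $f_j(x)$. Let $\ell_j$ be its $d'$-length and $s_j$ the total length of its short steps. Then $\ell_j\le\operatorname{osc}_Sf+1$. Parametrized by cumulative length, the chain is a $1$-Lipschitz map $\gamma_j$ from a finite subset of $[0,\ell_j]$ to $(S,d')$.

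Along a subsequence, $\ell_j\to\ell$ and the graphs converge to the graph of a $1$-Lipschitz map $\gamma:D\to(S,d')$. Here $D$ is compact, $\{0,\ell\}\subset D\subset[0,\ell]$, $\gamma_j(0)\to\gamma(0)$ and $\gamma(\ell)=x$. The parameter intervals of the short steps eventually lie in any given neighbourhood of $D$. So $\limsup s_j\le|D|$. The cost of the $j$-th chain is $L\ell_j-(L-1)s_j$, and therefore
$$\lim_jf_j(x)\ge f(\gamma(0))+|D|+L(\ell-|D|). \tag{7}$$

By $(\dagger)$, the set $\{(f\circ\gamma)'>1\}$ is covered by countably many compact sets on which $f\circ\gamma$, and hence $\gamma$, is bi-Lipschitz. On each of them, (6) and the definition of $d'$ give
$$(f\circ\gamma)'\le\cot\theta\sum_{i\ge2}|(\varphi_i\circ\gamma)'|\le1\quad\text{a.e.}$$
Thus $(f\circ\gamma)'\le1$ a.e. on $D$. On the gaps, the affine interpolation of $f\circ\gamma$ has slope at most $L$. Integrating shows that the right side of (7) is at least $f(x)$. ∎

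**Proof of Theorem C.** Choose compact sets $Y_k\subset U\setminus N$ that cover almost all of $U$. For a cone $C$ as in Proposition 6, let $A_C$ be the set of points $\gamma(t)$, where $\gamma$ is a fragment in some $Y_k$ and $(\varphi\circ\gamma)'(t)\in C$. This set is the continuous image of a Borel set of pairs $(\gamma,t)$. It is therefore analytic, and hence $\mu$-measurable.

By Proposition 6, $A_C$ meets every compact subset of $U$ of positive measure. So it has full measure in $U$. Intersecting over the countable family of cones from §3 proves the theorem. ∎
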